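\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsthm, amssymb, amsmath, a4wide}
\usepackage{enumitem}
\usepackage[bookmarks=false]{hyperref}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\keep}{keep}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sing}{Sing}
\newcommand{\kk}{\Bbbk}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\scrO}{\mathcal{O}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\PPP}{\mathfrak{P}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[subsection]{Problem}
\newtheorem{example}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\title[Ordered intersection multiplicity and the resultant]{Ordered intersection multiplicity and the lowest term of the resultant}
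\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mondal [arXiv:2502.18276] determined how the solutions of a square system $f_i = t^{r_i}g_i$ are distributed as $t \to 0$, when the $g_i$ are generic and $r_1 \gg \cdots \gg r_n$. We give a short proof of his theorem, for arbitrary varieties and base-point free linear systems in any characteristic. The limit is read off from the lexicographically lowest term in the Taylor expansion of a resultant, and this term is computed one equation at a time. On a projective variety the argument also gives an explicit bound on how large the ratios $r_i/r_{i+1}$ have to be.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A system of $n$ equations on an $n$-dimensional variety may have infinitely many solutions, whereas a generic perturbation of it has finitely many. To count the isolated solutions of the original system, one needs to know how many perturbed solutions are absorbed by the non-isolated ones. Severi \cite{severi} and Lazarsfeld \cite{lazarsfeld} studied this question when all equations are perturbed at the same speed. Mondal \cite{mondal} found that the answer becomes explicit when the speeds are far apart, that is, in the following problem.

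\begin{problem} \label{problem}
Let $f_i$ be a fixed member and $g_i$ a generic member of a base-point free linear system, $i = 1, \ldots, n$. Describe the limit as $t \to 0$ of the solutions of
\[
f_1 - t^{r_1}g_1 = \cdots = f_n - t^{r_n}g_n = 0, \qquad r_1 \gg \cdots \gg r_n > 0.
\]
\end{problem}

\subsection{}
The main theorem of \cite{mondal} says that the number of solutions tending to generic points of a subvariety $Z$ is well defined, and expresses this \emph{ordered intersection multiplicity} as a sum of lengths times degrees. The only proof we know of occupies Sections 3--6 and the three appendices of that paper. It follows individual branches of the curve of solutions, and uses de Jong's alterations, weighted blow-ups, integral dependence in completed rings, and Lech's limit formula.

We follow all the solutions at once, by means of the resultant of the $n$ equations and an auxiliary linear form. Expand the resultant of a subvariety $W$ around $f_i$ in its $i$-th argument. If $f_i$ vanishes on $W$, then the shift by $f_i$ changes nothing. If it does not, then the constant term is the resultant of $W \cap \{f_i = 0\}$. Applying this observation for $i = 1, \ldots, n$ factors the lexicographically lowest term of the expansion. When $r_1 \gg \cdots \gg r_n$ this term has the lowest order in $t$, so it determines the limit.

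\subsection{}
The results are stated in Section \ref{sec:overview}. Section \ref{sec:prelim} collects standard facts, and Section \ref{sec:distinguished} translates the definitions of \cite{mondal} into the language of cycles. The argument sketched above is carried out in Sections \ref{sec:lowest} and \ref{sec:proof}. Section \ref{sec:example} shows that our bound on $r_i/r_{i+1}$ can be nearly optimal. No result of \cite{mondal} is used in the proofs, and the one nontrivial property of resultants that we need is proved in the appendix.

\subsection{Relation to earlier work}

\subsubsection{}
Theorem \ref{thm:mondal} is Mondal's, and so are the cycles $\Lambda_I$ below: he constructs them in \cite[Section 5]{mondal} in order to guess the formula. Our Proposition \ref{prop:distinguished} corresponds to \cite[Sections 5.5--5.6]{mondal}, and the compactification in Section \ref{sec:general} is essentially that of \cite[Section 6.1]{mondal}. Splitting a cycle according to whether its components lie in a given set, and intersecting only the remainder, goes back to the St\"uckrad--Vogel algorithm \cite{vogel}.

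\subsubsection{}
The use of the lowest coefficient of a perturbed resultant to solve degenerate systems is Canny's \emph{generalized characteristic polynomial} \cite{canny}; see also Rojas \cite{rojas} and Pogudin \cite{pogudin}. In those works all $r_i$ equal $1$. Initial forms of Chow forms and resultants under torus actions were factored by Kapranov, Sturmfels and Zelevinsky \cite{ksz} and by Sturmfels \cite{sturmfels}, and representing a lexicographic order by a weight vector is a standard device from Gr\"obner bases. The resultants we use are those of R\'emond \cite{remond} and D'Andrea, Krick and Sombra \cite{dks}. What we add is the factorization in Proposition \ref{prop:lowest} and its application to Problem \ref{problem}.

\section{An overview of the main results} \label{sec:overview}

\subsection{Set up} \label{sec:setup}
Let $X$ be a variety of pure dimension $n \geq 1$ over an algebraically closed field $\kk$. It may be singular, reducible or non-complete. For $i \in [n] := \{1, \ldots, n\}$, let $L_i$ be a finite dimensional base-point free space of sections of a line bundle $\scrL_i$ on $X$. Fix $f_i \in L_i$ which is either zero or vanishes on no component of $X$, and let $F_i$ be its set of zeroes. Put $L := \prod_{i=1}^n L_i$. ``For generic $g$'' means for all $g$ in a nonempty Zariski open subset of $L$.

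Given $g \in L$ and positive integers $r = (r_1, \ldots, r_n)$, consider the scheme
\[
Y := V(f_1 - t^{r_1}g_1, \ldots, f_n - t^{r_n}g_n) \subseteq X \times \kk.
\]
For generic $g$, it is a curve flat over the $t$-line outside a finite set $S \ni 0$ of values of $t$ (Lemma \ref{lemma:curve}). Let $C$ be the scheme-theoretic closure of this curve, and $C_a \subseteq X$ its fiber over $t = a$. The limit in Problem \ref{problem} is the zero-cycle
\[
[C_0] = \sum_{z \in X} \len\big(\scrO_{C,(z,0)}/t\scrO_{C,(z,0)}\big)\,[z].
\]
The coefficient of $[z]$ is the sum of $\ord_B(t)$ over the branches $B$ of $C$ centered at $(z,0)$, each branch being counted with the multiplicity in $C$ of the component that carries it\footnote{See \cite[Example 1.2.3 and Lemma A.2.7]{fulton}. The computation in \cite[Section 6]{mondal} is also in terms of these lengths. In characteristic zero, Bertini's theorem shows that all components have multiplicity one for generic $g$.}.

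\subsection{Keeping and cutting} \label{sec:cycles}
If a section $h$ does not vanish identically on an irreducible subvariety $W$, then $h \cdot [W]$ denotes the cycle of its zero scheme on $W$. We extend this notation linearly. For $J \subseteq [n]$, we write $g_J \cdot \Lambda$ for the result of intersecting a cycle $\Lambda$ successively with the $g_j$, $j \in J$, in increasing order of $j$. This is defined for generic $g$ (Section \ref{sec:generic}).

Let $\keep_i(\Lambda)$ be the part of $\Lambda$ whose components lie in $F_i$, and let
\[
\cut_i(\Lambda) := f_i \cdot (\Lambda - \keep_i(\Lambda)).
\]
For $I \subseteq [n]$, put $I' := [n] \setminus I$ and define
\[
\Lambda^0_I := [X], \qquad
\Lambda^i_I :=
\begin{cases}
\cut_i(\Lambda^{i-1}_I) & \text{if } i \in I,\\
\keep_i(\Lambda^{i-1}_I) & \text{if } i \notin I,
\end{cases}
\qquad \Lambda_I := \Lambda^n_I.
\]
The cycle $\Lambda^i_I$ depends only on $I \cap [i]$. It is effective (possibly zero), has pure codimension $|I \cap [i]|$, and is supported in $F_1 \cap \cdots \cap F_i$.

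\begin{example}
Take the cubic $f_1 = xy^2$ and the conic $f_2 = x^2$ on $\pp^2$. Cutting by $f_1$ gives $[V(x)] + 2[V(y)]$. At the second step the first line is kept and the second is cut, so $\Lambda_{\{1\}} = [V(x)]$ and $\Lambda_{\{1,2\}} = 4[V(x,y)]$. According to the next theorem, two solutions tend to $V(x, g_2)$ and four to $V(x,y)$. This agrees with \cite[Example 2.4]{mondal}.
\end{example}

\begin{thm}[The limit cycle] \label{thm:limit}
There are a number $\nu$ and a nonempty open subset $L^*$ of $L$ such that
\begin{equation} \label{eq:limit}
[C_0] = \sum_{I \subseteq [n]} g_{I'} \cdot \Lambda_I
\end{equation}
whenever $g \in L^*$ and $r_i \geq \nu r_{i+1}$ for all $i < n$. If $X$ is projective and $\scrL_0$ is a very ample line bundle on $X$, then one can take
\[
\nu = 1 + \max_{j \in [n]}\, (\scrL_0 \cdots \widehat{\scrL_j} \cdots \scrL_n),
\]
where the hat marks a factor omitted from the intersection number.
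\end{thm}

\subsection{} \label{sec:mondal-defs}
To state Mondal's theorem we recall his definitions. Let $i^*$ be the least $i$ with $f_i \neq 0$, or $n+1$ if there is none. Write $I = \{i_1 < \cdots < i_\rho\}$ and $i_{\rho+1} := n+1$, and call $I$ \emph{admissible} if $i_1 = i^*$. Fix an admissible $I$.
\begin{enumerate}[label=(\alph*)]
\item Put $Z^{(0)}_I := X$. For $1 \leq j \leq \rho$, let $Z^{(j)}_I$ be the union of those irreducible components of $Z^{(j-1)}_I \cap F_{i_j}$ that lie in $F_i$ for all\footnote{For $i \leq i_j$ this is automatic, and it is left out of the definition in \cite{mondal} when $j < \rho$.} $i < i_{j+1}$, but in none of $F_{i_{j+1}}, \ldots, F_{i_\rho}$. The irreducible components of $Z^{(\rho)}_I$ are the \emph{distinguished components of type $I$}.

\item Let $Z$ be such a component. Choose an affine open set $U$ which meets $Z$ and on which the $\scrL_i$ are trivial. Starting from $\aaa_0 := 0$, define ideals $\aaa_j := \bbb_{j-1} + (f_{i_j})$ of $\kk[U]$ for $1 \leq j \leq \rho$. Here $\bbb_{j-1}$ is the intersection of those primary components of $\aaa_{j-1}$ whose radicals contain $f_1, \ldots, f_{i_j - 1}$ but not $f_{i_j}$. Thus $\aaa_1 = (f_{i_1})$, and $\aaa_j$ is the ideal denoted $I^{(j)}_{i_1, \ldots, i_\rho}$ in \cite{mondal}. The \emph{local factor} is
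\[
\ell_I(Z) := \len(\scrO_{X,Z}/\aaa_\rho \scrO_{X,Z}).
\]

\item The \emph{global factor} $\deg_{I'}(Z)$ is the degree of $g_{I'} \cdot [Z]$ for generic $g$. For complete $Z$ it is the intersection number on $Z$ of the $\scrL_j$, $j \in I'$. In general see Section \ref{sec:general}.
\end{enumerate}
For any irreducible closed subvariety $Z$ of $X$, put
\begin{equation} \label{eq:N}
N_Z := \sum_I \ell_I(Z)\deg_{I'}(Z),
\end{equation}
summing over the admissible $I$ for which $Z$ is distinguished of type $I$. Only finitely many $N_Z$ are nonzero. Let $\check Z$ be the set of points of $Z$ that lie on some $Z' \neq Z$ with $N_{Z'} \neq 0$ and $\dim Z' \leq \dim Z$. It is a proper closed subset of $Z$.

\begin{thm}[{Mondal \cite[Theorems 2.6, 2.7 and 2.11]{mondal}}] \label{thm:mondal}
There is a number $\nu$ with the following property. Let $Z$ be an irreducible closed subvariety of $X$, and $Z^*$ a nonempty open subset of $Z$. Then for generic $g$, and all $r$ with $r_i/r_{i+1} > \nu$ for all $i < n$, the part of $[C_0]$ supported on $Z^* \setminus \check Z$ has degree $N_Z$. If $X$ is complete, then $\sum_Z N_Z = (\scrL_1 \cdots \scrL_n)$.
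\end{thm}

\begin{rem}
If $N_Z = 0$, then the case $Z^* = Z$ says that $C$ misses $(Z \setminus \check Z) \times \{0\}$, which is the first alternative of \cite[Theorem 2.6]{mondal}. If $N_Z > 0$ we get the second alternative. The two exclude each other because nonempty open subsets of $L$ meet. So $N_Z$ is the ordered intersection multiplicity $(F_1, \ldots, F_n)^{\ord}_Z$, and \eqref{eq:N} is the content of \cite[Theorems 2.7 and 2.11]{mondal}. Our statement is slightly stronger, in that the open set of $g$ does not depend on $r$.
\end{rem}

\section{Initial observations} \label{sec:prelim}

\subsection{Generic intersections} \label{sec:generic}
Let $W \subseteq X$ be closed and $J \subseteq [n]$. Since the $L_j$ have no base points, the pairs $(x,g) \in W \times L$ with $g_j(x) = 0$ for all $j \in J$ form a vector bundle over $W$ of rank $\dim L - |J|$. Projecting to $L$, we see that for generic $g$
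\begin{equation} \label{eq:generic}
\dim\big(W \cap V(g_j : j \in J)\big) \leq \dim W - |J|,
\end{equation}
where a negative bound means that the set is empty. Hence $g_J \cdot \Lambda$ is defined for generic $g$, and it generically avoids any prescribed closed set of dimension less than $|J|$.

Fix a nonempty open set $L^* \subseteq L$ on which \eqref{eq:generic} holds for every $J$, whenever $W$ is $X$, or $\sing(X)$, or the support of one of the $\Lambda_I$.

\subsection{}
We use the following formula \cite[Lemma A.2.7]{fulton}. If $B$ is a one dimensional Noetherian local ring and $f$ is a non zero-divisor in its maximal ideal, then
\begin{equation} \label{eq:length}
\len(B/fB) = \sum_{\ppp\ \text{minimal}} \len(B_\ppp)\,\len\big(B/(\ppp + fB)\big).
\end{equation}

\begin{lemma} \label{lemma:curve}
Let $g \in L^*$ and let $r$ be arbitrary. Put $h(a) := (f_i - a^{r_i}g_i)_{i \in [n]}$. There is a finite set $S \ni 0$ such that $Y$ is a flat curve over $\kk \setminus S$, and
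\[
[C_a] = h(a)_{[n]} \cdot [X] \qquad \text{for } a \notin S.
\]
If $X$ is complete, then $C$ is finite and flat over the $t$-line, and $\deg [C_0] = (\scrL_1 \cdots \scrL_n)$.
\end{lemma}

\begin{proof}
The tuple $(g_i - \tau^{r_i}f_i)_i$ is in $L^*$ for $\tau = 0$, hence for all but finitely many $\tau$. Take $\tau = 1/a$. For $a$ outside a finite set $S \ni 0$, the entries of $h(a)$ are then nonzero multiples of those of a point of $L^*$. So they cut $X$ properly at each step, and their common zeroes are finitely many nonsingular points. At these points $t - a$ and the equations of $Y$ form a regular sequence in any order. This gives flatness over $\kk \setminus S$, and repeated use of \eqref{eq:length} gives the formula for $[C_a]$.

The closure $C$ has no $\kk[t]$-torsion. It is therefore flat over the whole line, with finite fibers. If $X$ is complete, then $C$ is also proper over the line, hence finite, and all its fibers have the same degree.
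\end{proof}

\subsection{Resultants} \label{sec:resultants}
In the rest of this section $X$ is projective, $\scrL_0$ is very ample, and $L_0 := H^0(X, \scrL_0)$. We write $u$ for a variable element of $L_0$ and $h_j$ for a variable element of $L_j$. We write $P \sim Q$ when the polynomials $P, Q$ agree up to a nonzero constant factor.

Let $J \subseteq [n]$, let $W \subseteq X$ be irreducible of dimension $|J|$, and put $E_J := L_0 \times \prod_{j \in J} L_j$. The incidence variety
\[
\Sigma_{W,J} := \{(x,u,h) \in W \times E_J : u(x) = 0 \text{ and } h_j(x) = 0 \text{ for all } j \in J\}
\]
is a vector bundle over $W$, of total dimension $\dim E_J - 1$. Its direct image under the projection $p$ to $E_J$ is an effective divisor, possibly zero. The \emph{resultant} $R_{W,J}(u,h)$ is an equation of this divisor (cf.\ \cite[Section 2.2]{ds}). It is a nonzero polynomial, well defined up to $\sim$. For an effective cycle $\Lambda = \sum m_W[W]$ of pure dimension $|J|$, put $R_{\Lambda,J} := \prod R_{W,J}^{m_W}$. Resultants have the following standard properties.
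\begin{enumerate}[label=(R\arabic*)]
\item \label{R:point} If $W$ is a point $z$, then $R_{W,\emptyset}$ is the linear form $u \mapsto u(z)$.
\item \label{R:keep} $R_{W,J}$ is homogeneous in each $h_j$. If $f \in L_j$ vanishes on $W$, then replacing $h_j$ by $h_j + f$ does not change $R_{W,J}$, up to $\sim$.
\item \label{R:cut} If $j \in J$ and $f \in L_j$ does not vanish identically on $W$, then $R_{W,J}|_{h_j = f} \sim R_{f \cdot [W],\, J \setminus \{j\}}$.
\end{enumerate}
The first is the definition. The second holds because $\Sigma_{W,J}$ is stable under scaling $h_j$ and under translating it by $f$. The third is proved in Appendix \ref{sec:appendix}.

\subsection{}
For an effective zero-cycle $\zeta = \sum m_z[z]$, put $\Ch(\zeta) := \prod u(z)^{m_z}$. Since $L_0$ separates points, unique factorization shows that $\Ch(\zeta)$ determines $\zeta$. By \ref{R:cut} and \ref{R:point},
\begin{equation} \label{eq:chow}
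R_{\Lambda,J}(u,g) \sim \Ch(g_J \cdot \Lambda) \qquad \text{whenever } g_J \cdot \Lambda \text{ is defined.}
\end{equation}
Write $R := R_{[X],[n]}$. The construction of $R$ treats $u$ and the $h_j$ alike, so the same argument applies with $h_j$ in the role of $u$. Thus giving generic values to all the other arguments turns $R$ into a product of linear forms in $h_j$, one for each point of the corresponding intersection. Hence
\begin{equation} \label{eq:degree}
\deg_{h_j} R = (\scrL_0 \cdots \widehat{\scrL_j} \cdots \scrL_n).
\end{equation}

\section{Distinguished components and their local factors} \label{sec:distinguished}

Here $X$ is arbitrary. We check that Sections \ref{sec:cycles} and \ref{sec:mondal-defs} describe the same objects.

\begin{prop} \label{prop:distinguished}
If $I$ is not admissible, then $\Lambda_I = 0$. If $I$ is admissible, then $\Lambda_I = \sum_Z \ell_I(Z)[Z]$, where $Z$ runs over the distinguished components of type $I$.
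\end{prop}

\begin{proof}
For $i < i^*$ we have $\keep_i[X] = [X]$ and $\cut_i[X] = 0$, and if $i^* \leq n$ then $\keep_{i^*}[X] = 0$. This proves the first assertion.

Let $I$ be admissible. For irreducible $W$, let $i(W)$ be the least $i$ with $W \not\subseteq F_i$, or $n+1$ if there is none. Put $\Gamma_0 := [X]$ and $\Gamma_j := \Lambda^{i_j}_I$ for $1 \leq j \leq \rho$. Let $\Gamma'_j$ be the part of $\Gamma_j$ whose components satisfy $i(W) = i_{j+1}$. By definition,
\[
\Gamma_j = f_{i_j} \cdot \Gamma'_{j-1} \quad (1 \leq j \leq \rho), \qquad \Lambda_I = \Gamma'_\rho.
\]

\emph{Components.} The components of $\Lambda_I$ are therefore the last terms of the chains $W_0 \supset \cdots \supset W_\rho$ in which $W_0$ is a component of $X$, each $W_j$ is a component of $W_{j-1} \cap F_{i_j}$, and $i(W_j) = i_{j+1}$ for all $j$. By induction $Z^{(j)}_I$ has pure codimension $j$. So the distinguished components of type $I$ are the last terms of those chains that also satisfy $W_j \not\subseteq F_{i_l}$ for $j < l \leq \rho$. This holds for every chain, since $W_j \supseteq W_{l-1}$ and $W_{l-1} \not\subseteq F_{i_l}$.

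\emph{Coefficients.} Let $A := \kk[U]$. It suffices to prove the following for $0 \leq j \leq \rho$: every prime containing $\aaa_j$ has height at least $j$, and for every prime $\PPP$ of height $j$ the coefficient of $V(\PPP)$ in $\Gamma_j$ is $\len(A_\PPP/\aaa_j A_\PPP)$. This is clear for $j = 0$. Assume it for $j-1$, and write $f := f_{i_j}$ and $\bbb := \bbb_{j-1}$.

The associated primes of $\bbb$ have height at least $j-1$ and do not contain $f$. A prime containing $\aaa_j = \bbb + (f)$ strictly contains one of them, so it has height at least $j$. Now let $\PPP$ have height $j$. We may assume $f \in \PPP$, since otherwise both numbers are zero. Every associated prime $\ppp \subset \PPP$ of $\bbb$ has height exactly $j-1$, so it is minimal over $\aaa_{j-1}$ and $\bbb A_\ppp = \aaa_{j-1}A_\ppp$. By the induction hypothesis, these $\ppp$ correspond to the components of $\Gamma'_{j-1}$ that contain $V(\PPP)$. The ring $A_\PPP/\bbb A_\PPP$ is zero or one dimensional, and $f$ is a non zero-divisor in it. So \eqref{eq:length} gives
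\[
\len(A_\PPP/\aaa_j A_\PPP) = \sum_\ppp \len(A_\ppp/\aaa_{j-1}A_\ppp)\, \len\big(A_\PPP/(\ppp + (f))A_\PPP\big),
\]
which is the coefficient of $V(\PPP)$ in $f \cdot \Gamma'_{j-1} = \Gamma_j$.
\end{proof}

\section{The lowest term of the resultant} \label{sec:lowest}

\subsection{}
Let $X$ be projective. Expand $R$ around $(f_1, \ldots, f_n)$:
\begin{equation} \label{eq:taylor}
R(u, f_1 + h_1, \ldots, f_n + h_n) = \sum_{\alpha \in \mathbb{Z}_{\geq 0}^n} R_\alpha(u,h),
\end{equation}
where $R_\alpha$ is homogeneous of degree $\alpha_i$ in $h_i$ for each $i$. Let $\mu$ be the lexicographically least $\alpha$ with $R_\alpha \neq 0$: first minimize $\alpha_1$, then $\alpha_2$, and so on.

\begin{prop} \label{prop:lowest}
$R_\mu \sim \prod_{I \subseteq [n]} R_{\Lambda_I, I'}$.
\end{prop}

\begin{proof}
For a nonzero polynomial $P(u,h)$, define $T_iP$ by replacing $h_i$ with $f_i + h_i$ and taking the nonzero homogeneous part of least degree in $h_i$. Then $T_i(PQ) = T_i(P)T_i(Q)$. Translating one group of variables preserves the degrees in the others, so $R_\mu = T_n \cdots T_1 R$.

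Let $i \in J$, and let $W$ be irreducible of dimension $|J|$. If $W \subseteq F_i$, then $T_iR_{W,J} \sim R_{W,J}$ by \ref{R:keep}. Otherwise the part of degree zero is nonzero by \ref{R:cut}, and $T_iR_{W,J} \sim R_{f_i \cdot [W],\, J \setminus \{i\}}$. Multiplying over the components of an effective cycle $\Lambda$ of pure dimension $|J|$, we get
\[
T_iR_{\Lambda,J} \sim R_{\keep_i(\Lambda),\, J}\; R_{\cut_i(\Lambda),\, J \setminus \{i\}}.
\]
By induction on $i$ it follows that $T_i \cdots T_1R \sim \prod_{I \subseteq [i]} R_{\Lambda^i_I, I'}$. Take $i = n$.
\end{proof}

\section{Proof of the formula for the limit} \label{sec:proof}

\subsection{Proof of Theorem \ref{thm:limit} for projective $X$}
Let $\delta := \max_j \deg_{h_j} R$ and $\nu := \delta + 1$. By \eqref{eq:degree} this is the value of $\nu$ in the theorem. Let $g \in L^*$, with $L^*$ as in Section \ref{sec:generic}, and assume $r_i \geq \nu r_{i+1}$ for all $i < n$. Write $\zeta$ for the right hand side of \eqref{eq:limit}.

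\subsubsection{}
Suppose $R_\alpha \neq 0$ and $\alpha \neq \mu$. At the first index $i$ where they differ we have $\alpha_i > \mu_i$. Since $\mu_j \leq \delta$ and $\delta r_j \leq r_{j-1} - r_j$,
\[
\langle r, \alpha - \mu \rangle \geq r_i - \delta\sum_{j > i} r_j \geq r_i - \sum_{j > i}(r_{j-1} - r_j) = r_n > 0.
\]
Substituting $h_i = -t^{r_i}g_i$ in \eqref{eq:taylor} therefore shows that
\[
Q(t,u) := t^{-\langle r, \mu \rangle} R(u, f_1 - t^{r_1}g_1, \ldots, f_n - t^{r_n}g_n)
\]
is a polynomial, and that $Q(0,u) = \pm R_\mu(u,g)$. By Proposition \ref{prop:lowest}, Lemma \ref{lemma:curve} and \eqref{eq:chow},
\begin{equation} \label{eq:Q}
Q(0,u) \sim \Ch(\zeta), \qquad Q(a,u) \sim \Ch([C_a]) \quad \text{for } a \notin S.
\end{equation}

\subsubsection{}
It remains to let $a$ tend to $0$. As $C$ is finite and flat over the line, $H^0(C, \scrO_C)$ and $H^0(C, \scrL_0|_C)$ are free $\kk[t]$-modules of the same finite rank. Choose bases, and let $D(t,u)$ be the determinant of multiplication by $u$ from the first module to the second. It is a polynomial in $t$ and $u$. Setting $t = a$ gives the determinant of multiplication by $u$ on the finite scheme $C_a$. After trivializing $\scrL_0$ there, $u$ acts on each local ring $\scrO_{C_a,z}$ as the scalar $u(z)$ plus a nilpotent. Hence
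\[
D(a,u) \sim \Ch([C_a]) \qquad \text{for \emph{every} } a \in \kk.
\]
By \eqref{eq:Q}, the polynomials $D(a,\cdot)$ and $Q(a,\cdot)$ are linearly dependent for $a \notin S$. This is a closed condition on $a$, so it also holds for $a = 0$, where both polynomials are nonzero. Thus $\Ch([C_0]) \sim \Ch(\zeta)$, that is, $[C_0] = \zeta$. \qed

\subsection{Proof of Theorem \ref{thm:limit} in general} \label{sec:general}
Cover $X$ by finitely many dense affine open sets $U$, and choose closed embeddings $U \subseteq \kk^N \subset \pp^N$. Each $L_i$ defines a morphism from $X$ to the projective space $\pp(L_i^\vee)$ of hyperplanes in $L_i$. Let $\bar U$ be the closure of the image of $U$ in $\pp^N \times \prod_i \pp(L_i^\vee)$. It is a projective variety containing $U$ as a dense open subset, and each $L_i$ extends to a base-point free space of sections on it.

The constructions of $C$, of the $\Lambda_I$, and of their intersections with the $g_j$ all commute with restriction to open subsets. So the theorem for $\bar U$ gives \eqref{eq:limit} on $U$. Take the largest of the resulting numbers $\nu$, and intersect the open sets $L^*$ for $X$ and for all the $\bar U$. \qed

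\smallskip
The same construction shows that $\deg_{I'}(Z)$ is well defined when $Z$ is not complete. Let $U$ meet $Z$, and let $\bar Z$ be the closure of $Z \cap U$ in $\bar U$. By \eqref{eq:generic}, for generic $g$ both $g_{I'} \cdot [Z]$ and $g_{I'} \cdot [\bar Z]$ are supported in $U$. They are then equal, and the degree of the latter is an intersection number on $\bar Z$.

\subsection{Proof of Theorem \ref{thm:mondal}}
Take $\nu$ from Theorem \ref{thm:limit}. By that theorem and Proposition \ref{prop:distinguished}, for generic $g$
\[
[C_0] = \sum_{Z'} \zeta_{Z'}, \qquad \zeta_{Z'} := \sum_I \ell_I(Z')\, g_{I'} \cdot [Z'],
\]
where $Z'$ runs over the distinguished components and $I$ over the types of $Z'$. For generic $g$, the effective cycle $\zeta_{Z'}$ has degree $N_{Z'}$, and by \eqref{eq:generic} it avoids any prescribed proper closed subset of $Z'$. We may discard the $Z'$ with $N_{Z'} = 0$. Each of the others falls under one of three cases.
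\begin{enumerate}
\item If $Z' = Z$, then generically $\zeta_{Z'}$ is supported on $Z^* \setminus \check Z$.
\item If $Z' \subsetneq Z$, then $Z' \subseteq \check Z$.
\item If $Z' \not\subseteq Z$, then generically $\zeta_{Z'}$ avoids $Z' \cap Z$.
\end{enumerate}
These are finitely many conditions on $g$, and none involves $r$. When they hold, the part of $[C_0]$ on $Z^* \setminus \check Z$ has degree $N_Z$. Finally, if $X$ is complete, then $\sum_Z N_Z = \deg[C_0] = (\scrL_1 \cdots \scrL_n)$ by Lemma \ref{lemma:curve}. \qed

\section{An example: the size of $\nu$} \label{sec:example}

For forms of degrees $d_1, \ldots, d_n$ on $\pp^n$, Theorem \ref{thm:limit} allows $\nu = 1 + \max_j \prod_{i \neq j} d_i$. Take $n = 2$, the degrees $d_1 = d \geq 2$ and $d_2 = 2$, and $f_1 = x^d$, $f_2 = xy$. The bound is $\nu = d+1$, and the only distinguished component is the line $V(x)$.

Suppose $r_1 < dr_2$. In the affine chart with coordinates $(x,y)$, substitute
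\[
t = s^d, \qquad x = s^{r_1}\xi, \qquad y = s^{dr_2 - r_1}\eta.
\]
For $s \neq 0$ the perturbed system becomes $\xi^d = g_1(x,y)$, $\xi\eta = g_2(x,y)$. If $g_1(0,0) \neq 0$, these two equations have a nonempty finite set of solutions $(\xi, \eta)$ at $s = 0$. By Krull's principal ideal theorem, each of them lies on a curve of solutions along which $s$ is not constant. Hence the origin belongs to $C_0$ for generic $g$, although it is not a distinguished component. So in this example Theorem \ref{thm:mondal} fails for every $\nu < d$.

\appendix

\section{Specializing one argument of the resultant} \label{sec:appendix}

Property \ref{R:cut} is well known \cite{remond, dks}. For completeness we derive it from two basic facts about the refined Gysin map $\iota^!$ of a regular embedding $\iota: E' \to E$ of codimension $c$.
\begin{enumerate}[label=(\alph*)]
\item Let $p: \Sigma \to E$ be a morphism from an irreducible variety. If $p^{-1}(E')$ has pure codimension $c$ in $\Sigma$, and $\Sigma$ is Cohen--Macaulay at its generic points, then $\iota^![\Sigma] = [p^{-1}(E')]$ \cite[Proposition 7.1]{fulton}.
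\item The map $\iota^!$ commutes with proper push-forward \cite[Theorem 6.2(a)]{fulton}.
\end{enumerate}

\begin{proof}[Proof of \ref{R:cut}]
Let $\Sigma := \Sigma_{W,J}$ and $E := E_J$. Let $E' \subset E$ be the affine subspace $h_j = f$, identified with $E_{J \setminus \{j\}}$. The scheme $\Sigma' := p^{-1}(E')$ is a vector bundle over the zero scheme of $f$ on $W$. So if $f \cdot [W] = \sum_k m_k[W_k]$, then
\[
[\Sigma'] = \sum_k m_k[\Sigma_{W_k,\, J \setminus \{j\}}].
\]
In particular $\Sigma'$ is empty or has pure dimension $\dim E' - 1$, the expected one. Consequently $E' \not\subseteq p(\Sigma)$, and $R_{W,J}|_{E'} \neq 0$.

The generic points of $\Sigma'$ lie over points of $W$ whose local rings are one dimensional domains, hence Cohen--Macaulay. Since $\Sigma \to W$ is a vector bundle, (a) applies and gives $\iota^![\Sigma] = [\Sigma']$. By (b), and by (a) applied to the hypersurfaces defined by the irreducible factors of $R_{W,J}$,
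\[
p_*[\Sigma'] = \iota^! p_*[\Sigma] = \operatorname{div}(R_{W,J}|_{E'}).
\]
This holds in the Chow group of $(\dim E' - 1)$-cycles on $E' \cap p(\Sigma)$. That set has dimension at most $\dim E' - 1$, so it is an equality of cycles. By definition, the left hand side is the divisor of $R_{f \cdot [W],\, J \setminus \{j\}}$.
\end{proof}

\end{document}
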